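\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGamL}{\operatorname{P\Gamma L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\R}{\operatorname{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Products of two supersoluble groups]{A Short Proof of the Li--Yang Theorems on Products of Two Supersoluble Groups}
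\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Yang showed that a finite product of two supersoluble subgroups has nonsoluble length at most one, and that its nonabelian composition factors are groups $\PSL_2(p)$ with $p$ prime. We give a short direct proof of both statements. The proof also shows that, modulo its soluble radical, such a product is an extension of its socle by a $2$-group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite. By the Kegel--Wielandt theorem \cite[Theorem~2.4.3]{AFG}, a group $G=AB$ is soluble whenever $A$ and $B$ are nilpotent. For supersoluble factors, much of the literature concerns normality or permutability hypotheses that make $G$ supersoluble; see for instance \cite{ABCP,Friesen}. The factorization $\PSL_2(7)=(C_7{:}C_3)D_8$ shows that in general $G$ can be nonsoluble. Li and Yang \cite{LY} recently described how far from soluble it can be, in two theorems. Our purpose is to give a simpler proof of both.

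\begin{theorem}[Li and Yang]\label{thm:composition}
If $G$ is the product of supersoluble subgroups $A$ and $B$, then each nonabelian composition factor of $G$ has the form $\PSL_2(p)$, with $p\ge5$ prime.
\end{theorem}

As in \cite{LY}, we start from Kazarin's list \cite{Kazarin} of the composition factors of a product of two soluble groups. This list, which depends on the classification of finite simple groups, and some data from the \emph{Atlas} \cite{Atlas} are our only inputs beyond textbook facts. No result of \cite{LY} is assumed.

Consider the normal series of $G$ in which each factor is soluble or a direct product of nonabelian simple groups. The least number of nonsoluble factors in such a series is the \emph{nonsoluble length} $\lambda(G)$. Khukhro and Shumyatsky \cite{KS} bounded $\lambda(AB)$ in terms of the generalized Fitting heights of $A$ and $B$ when these subgroups have coprime orders. They also observed that products of two soluble groups can have arbitrarily large nonsoluble length.

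\begin{theorem}[Li and Yang]\label{thm:main}
If $G$ is the product of supersoluble subgroups $A$ and $B$, then $\lambda(G)\le1$.
\end{theorem}

Let $\R(G)$ denote the soluble radical of $G$ and $\Soc(G)$ its socle. One further paragraph of argument gives the following sharpening of \cite[Corollary~1.3]{LY}, where the last quotient is shown to be soluble.

\begin{corollary}\label{cor:structure}
Let $G$ be a product of two supersoluble subgroups, and put $\overline G=G/\R(G)$. Then $\Soc(\overline G)$ is a direct product of groups $\PSL_2(p_i)$ for primes $p_i\ge5$, and $\overline G/\Soc(\overline G)$ is a $2$-group.
\end{corollary}

The factorization $\PGL_2(p)=(C_p{:}C_{p-1})C_{p+1}$ shows that both theorems are best possible, as noted in \cite{LY}. So is the corollary, since every $2$-group arises as $\overline G/\Soc(\overline G)$ (Proposition~\ref{prop:sharpness}).

The proof in \cite{LY} analyses a minimal counterexample to each theorem. For Theorem~\ref{thm:main}, the socle is reduced to $\PSL_2(p)^r$, the prime $p$ is shown to be a Fermat prime and then to equal $5$, and that case is eliminated by bounding numbers of cycles in the action of a second nonsoluble section. Two observations allow us to argue directly. First, any factorization $G=AB$ passes to the automorphism groups induced on a single simple factor of a nonabelian minimal normal subgroup (Lemma~\ref{lem:component}). Second, when $A$ and $B$ are supersoluble, one of them normalizes all these simple factors (Proposition~\ref{prop:normalizes}). Li and Yang reach the latter conclusion inside their minimal counterexample when $p\ne5$, and \cite[Section~3]{KS} has a related statement for coprime factorizations. We obtain it for all $p$ at once by bounding the length of one orbit, and Theorem~\ref{thm:main} follows immediately.

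Section~\ref{sec:composition} contains the first observation and the proof of Theorem~\ref{thm:composition}. The second observation is proved in Section~\ref{sec:action}. In Section~\ref{sec:length} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:structure}.

\section{Composition factors}\label{sec:composition}

Groups act on the right, and a group with trivial centre is identified with its group of inner automorphisms. Let $H$ be supersoluble. Each nontrivial normal subgroup of $H$ contains a subgroup of prime order that is normal in $H$. Moreover, $H$ has a normal Sylow subgroup for its largest prime divisor and a normal $2$-complement \cite[VI.9.1]{Huppert}. For the basic properties of $\PSL_2(q)$ we refer to \cite[II.8]{Huppert}.

\subsection{Reduction to one simple factor}

Neither of the next two lemmas involves supersolubility.

\begin{lemma}\label{lem:transitive}
Let $S,U,V$ be subgroups of a group acting on a set, with $S$ transitive and $S\subseteq UV$. If one of $U,V$ fixes a point, then the other is transitive.
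\end{lemma}

\begin{proof}
If $U$ fixes $\alpha$, then $\alpha^S\subseteq\alpha^{UV}=\alpha^V$. Taking inverses gives $S\subseteq VU$, so the roles of $U$ and $V$ can be exchanged.
\end{proof}

The following lemma is an analogue, for factorizations, of the fact that a transitive subgroup of a wreath product in product action has transitive components; see Praeger and Schneider \cite[Theorem~1.2]{PS}.

\begin{lemma}\label{lem:component}
Let $G=AB$, and let $N=S_1\times\cdots\times S_r$ be a normal subgroup of $G$ with each $S_i$ nonabelian simple. Denote by $A_i$ and $B_i$ the subgroups of $\Aut(S_i)$ induced by $N_A(S_i)$ and $N_B(S_i)$. Then $S_i\subseteq A_iB_i$ for every $i$.
\end{lemma}

\begin{proof}
We may take $i=1$. Let $J$ be the set of indices $j$ for which there are $a_j\in A$ and $b_j\in B$ with
\[
a_jN=b_jN,\qquad S_1^{a_j}=S_1^{b_j}=S_j,
\]
and fix such a pair for each $j\in J$. Given $s\in S_1$, choose $n\in N$ whose $j$th coordinate agrees with that of $a_j^{-1}sb_j\in N$ for every $j\in J$. Then $n\in a_j^{-1}sb_jC_N(S_j)$, so
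\[
a_jnb_j^{-1}\in sC_N(S_1)\qquad(j\in J).
\]
Now write $n=a^{-1}b$ with $a\in A$ and $b\in B$. Since $aN=bN$, we have $S_1^a=S_1^b=S_j$ for some $j\in J$. For this $j$,
\[
a_jnb_j^{-1}=(a_ja^{-1})(bb_j^{-1})\in N_A(S_1)N_B(S_1).
\]
This element acts on $S_1$ as $s$ does, and so $s\in A_1B_1$.
\end{proof}

We are thus led to the following situation:
\begin{equation}\label{eq:local}
S\text{ is nonabelian simple},\quad U,V\le\Aut(S)\text{ are supersoluble},\quad S\subseteq UV.
\end{equation}
Form the usual factorizer $X=US\cap VS$. Since $US\subseteq UV$, each $x\in X$ can be written as $uv$ with $u\in U$ and $v\in V$. Then $u=xv^{-1}\in VS$ and $v=u^{-1}x\in US$, so
\[
S\le X=(U\cap X)(V\cap X).
\]
In particular, $|S|$ divides $|U||V|$, and the next theorem applies to $S$.

\begin{theorem}[Kazarin \cite{Kazarin}]\label{thm:kazarin}
A nonabelian composition factor of a product of two soluble subgroups is isomorphic to $\PSL_2(q)$ for a prime power $q\ge4$, or to one of the nine groups in the first column of Table~\ref{tab:exceptional}.
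\end{theorem}

The two propositions below could also be read off from the longer classifications of Li and Xia \cite[Chapter~4]{LX} or, given Theorem~\ref{thm:kazarin}, of Gill, Giudici and Spiga \cite{GGS}. We prove them directly. Starting from the largest prime, and locating subgroups of $\PSL_2(q)$ by their fixed points, are ideas taken from \cite[Section~2]{LY}. Comparing the orders of normalizers of cyclic subgroups is a test used in \cite{GGS}.

\subsection{The exceptional groups}

In Table~\ref{tab:exceptional}, $\ell$ is the largest prime divisor of $|S|$ and $n=|\Syl_\ell(S)|$. In every row $\ell^2\nmid|S|$ and $\ell\nmid|\Out(S)|$. The last four columns list the orders of $N_S(Z)$ for all subgroups $Z=\langle z\rangle$ of prime order. Each is $|C_S(z)|$ times the number of powers of $z$ conjugate to $z$, and so can be read from \cite{Atlas}.

\begin{table}[ht]
\caption{Normalizers of subgroups of prime order.}\label{tab:exceptional}
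\centering
\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|ccc|cccc}
S&|\Out(S)|&\ell&n&|Z|=2&|Z|=3&3<|Z|<\ell&|Z|=\ell\\ \hline
\PSL_3(3)&2&13&144&48&108,\ 18&&39\\
\PSL_3(4)&12&7&960&64&18&10&21\\
\PSL_3(5)&2&31&4000&480&48&\mathbf{2000},\ 100&93\\
\PSL_3(7)&6&19&32928&672&72&4116,\ 294&57\\
\PSL_3(8)&6&73&75264&3584&126&3528,\ 147,\ 98&219\\
\PSL_4(2)&2&7&960&192,\ 96&360,\ 36&60&21\\
\PSp_4(3)&2&5&1296&576,\ 96&\mathbf{648},\ 216,\ 108&&20\\
\PSU_3(8)&18&19&96768&1536&1512,\ 162&42&57\\
M_{11}&1&11&144&48&36&20&55
\end{array}$
\end{table}

\begin{proposition}\label{prop:exceptional}
If \eqref{eq:local} holds, then $S$ is not one of the groups in Table~\ref{tab:exceptional}.
\end{proposition}

\begin{proof}
Suppose that it is. We may assume that $\ell$ divides $|U|$, and hence $|U\cap S|$. The Sylow $\ell$-subgroup of $U\cap S$ is normal in $U$ and is a Sylow subgroup of $S$. By Lemma~\ref{lem:transitive}, $V$ is transitive on $\Syl_\ell(S)$. As $n>|\Out(S)|$, we have $V\cap S\ne1$, so $V$ normalizes a subgroup $Z\le S$ of prime order. Therefore
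\[
n\text{ divides }|V|,\qquad |V|\text{ divides }|\Out(S)|\,|N_S(Z)|.
\]
Only the two bold entries of the table are compatible with this. For both, $n=|\Out(S)||N_S(Z)|$, which forces $V\cap S=N_S(Z)$ and $VS=\Aut(S)$.

If $S=\PSp_4(3)$, then $N_S(Z)\cong3^{1+2}{:}\SL_2(3)$ is not supersoluble. If $S=\PSL_3(5)$, then $N_S(Z)$ is a Borel subgroup and $V$ is its extension by a graph automorphism. Let $P$ be the normal Sylow $5$-subgroup of $V$. The diagonal matrices act on the two simple root subgroups by distinct characters, so the images of these are the only subgroups of order $5$ in $P/P'\cong C_5^2$ that are invariant under $N_S(Z)$. The graph automorphism interchanges them. Thus $V$ has a chief factor of order $25$, a contradiction.
\end{proof}

The graph automorphism is needed in the last step, because the Borel subgroup of $\PSL_3(5)$ is itself supersoluble. (Its Sylow $2$-subgroup is $C_4\times C_4$, rather than the semidihedral group given in case~(9) of the proof of \cite[Proposition~2.5]{LY}.)

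\subsection{The groups \texorpdfstring{$\PSL_2(q)$}{PSL(2,q)}}

Let $S=\PSL_2(q)$, where $q=p^f$ with $p$ prime. Since $\PSL_2(4)\cong\PSL_2(5)$, we may take $q\ge5$, and then
\[
|\Out(S)|\le2f<q.
\]
The group $\Aut(S)=\PGamL_2(q)$ acts on three sets: the points of $\mathbb P^1(\mathbb F_q)$, the unordered pairs of such points, and the set $\Lambda$ of the $q(q-1)/2$ conjugate pairs $\{w,w^q\}$ with $w\in\mathbb F_{q^2}\setminus\mathbb F_q$. Each set has more than $q$ members, and $S$ is transitive on each. If $Z\le S$ has prime order, then its fixed points on $\mathbb P^1(\mathbb F_{q^2})$ form a member of one of the three sets, and $N_{\Aut(S)}(Z)$ fixes that member.

\begin{proposition}\label{prop:psl2}
Suppose that \eqref{eq:local} holds with $S=\PSL_2(q)$, where $q=p^f\ge5$. Then $q=p$. Moreover, one of $U,V$ has a Sylow $p$-subgroup of $S$ as a normal subgroup, while the other fixes a member of $\Lambda$ and has order prime to $p$.
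\end{proposition}

\begin{proof}
A supersoluble subgroup of $\Aut(S)$ of order greater than $q$ meets $S$ nontrivially. It therefore has a normal subgroup of prime order inside $S$, and fixes a member of one of the three sets. This applies to one of $U,V$ because $|U||V|\ge|S|>q^2$. It then applies to the other, which is transitive on one of the sets by Lemma~\ref{lem:transitive}.

The stabilizer of a point or of a pair of points is transitive neither on points nor on pairs of points. Hence one of the two groups, say $V$, fixes a member of $\Lambda$, and $U$ is transitive on $\Lambda$. Let $Z\le S$ be a normal subgroup of $U$ of prime order. As $U$ fixes no member of $\Lambda$, we can choose coordinates so that $Z$ either fixes $0$ and $\infty$ or consists of the translations by elements of $\mathbb F_p$. Accordingly, $U$ lies in one of the groups
\begin{align*}
W_1&=\{x\mapsto a(x^\sigma)^{\pm1}: a\in\mathbb F_q^\times\},& |W_1|&=2f(q-1),\\
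W_2&=\{x\mapsto ax^\sigma+b: a\in\mathbb F_p^\times,\ b\in\mathbb F_q\},& |W_2|&=fq(p-1),
\end{align*}
where $\sigma$ runs through $\Aut(\mathbb F_q)$.

Choose $\{w,w^q\}\in\Lambda$ with $w+w^q\ne0$. This pair is fixed by the involution $x\mapsto w^{q+1}/x$ of $W_1$ and by the involution $x\mapsto w+w^q-x$ of $W_2$. So the group $W_i$ containing $U$ is transitive on $\Lambda$ with stabilizers of even order, and
\[
q(q-1)\text{ divides }|W_i|.
\]
For $i=1$ this contradicts $2f<q$. Hence $i=2$ and $1+p+\cdots+p^{f-1}$ divides $f$, which gives $f=1$. Now $Z$ is a Sylow $p$-subgroup of $S$. Finally, $V$ lies in the stabilizer in $\PGL_2(p)$ of a member of $\Lambda$, and this stabilizer has order $2(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
Let $S$ be a nonabelian composition factor of $G$. Passing to a quotient, we may assume that $S$ is a direct factor of a minimal normal subgroup. Lemma~\ref{lem:component} provides $U$ and $V$ satisfying \eqref{eq:local}. The result follows from Theorem~\ref{thm:kazarin} and Propositions~\ref{prop:exceptional} and~\ref{prop:psl2}.
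\end{proof}

\section{The action on the simple factors}\label{sec:action}

In this section $G=AB$ with $A$ and $B$ supersoluble, and
\[
N=S_1\times\cdots\times S_r
\]
is a nonabelian minimal normal subgroup of $G$ with simple factors $S_i$. By Theorem~\ref{thm:composition}, $S_i\cong\PSL_2(p)$ for a prime $p\ge5$, which is the largest prime divisor of $|N|$. We recall two standard facts.
\begin{enumerate}
\item[(a)] The group $\Aut(S_i)\cong\PGL_2(p)$ has one conjugacy class of elements of order $p$, and their centralizers have order $p$.
\item[(b)] The cyclic subgroups of $S_i$ of order $(p+1)/2$, called \emph{nonsplit tori}, are the pointwise stabilizers of the conjugate pairs. They form a single conjugacy class $\Lambda_i$ of $S_i$, of size
\[
k=p(p-1)/2>p.
\]
\end{enumerate}

We first show that $A$ and $B$ play the same roles in every coordinate. The invariance argument is the one used in \cite[Section~4]{LY}.

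\begin{lemma}\label{lem:roles}
The factors can be labelled so that $A$ normalizes a Sylow $p$-subgroup of $N$ and $B$ normalizes a subgroup $T_1\times\cdots\times T_r$ with $T_i\in\Lambda_i$.
\end{lemma}

\begin{proof}
Let $A_i$ and $B_i$ be as in Lemma~\ref{lem:component}. By Proposition~\ref{prop:psl2}, exactly one of $|A_i|$ and $|B_i|$ is divisible by $p$. The set
\[
\{S_i: p\text{ divides }|A_i|\}=\{S_i: p\text{ does not divide }|B_i|\}
\]
is $A$-invariant by its first description and $B$-invariant by its second. Since $G$ permutes the $S_i$ transitively, we can label $A$ and $B$ so that this set contains every $S_i$. By Proposition~\ref{prop:psl2} again, $N_A(S_i)$ normalizes a Sylow $p$-subgroup of $S_i$, and $N_B(S_i)$ normalizes a member of $\Lambda_i$.

Choose such a torus for one $S_i$ in each $B$-orbit. The $B$-conjugates of the chosen tori comprise exactly one torus in each simple factor, and $B$ normalizes their product. The same construction with Sylow $p$-subgroups works for $A$.
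\end{proof}

\begin{proposition}\label{prop:normalizes}
With the labelling of Lemma~\ref{lem:roles}, $A$ normalizes every $S_i$.
\end{proposition}

\begin{proof}
The group $G$ acts by conjugation on $\Lambda_1\times\cdots\times\Lambda_r$, where $N$ is transitive and $B$ fixes a point. By Lemma~\ref{lem:transitive}, $A$ is transitive. After renumbering, let $\{S_1,\ldots,S_m\}$ be an arbitrary $A$-orbit. Put $M=S_1\times\cdots\times S_m$, and let $H$ be the supersoluble subgroup of $\Aut(M)$ induced by $A$. Then $H$ is transitive on the $k^m$ tuples in $\Lambda_1\times\cdots\times\Lambda_m$.

In particular $p^m$ divides $|H|$. It does not divide $|\Out(M)|=2^m\,m!$, so $p$ divides $|H\cap M|$. The Sylow $p$-subgroup of $H\cap M$ is normal in $H$, and therefore contains an element
\[
z=(z_1,\ldots,z_m)
\]
of order $p$ with $\langle z\rangle$ normal in $H$. As $H$ permutes $S_1,\ldots,S_m$ transitively, every $z_i$ has order $p$.

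Call $(L_1,\ldots,L_m)\in\Lambda_1\times\cdots\times\Lambda_m$ \emph{balanced} if, for all $i$ and $j$, some isomorphism $S_i\to S_j$ takes $z_i$ to $z_j$ and $L_i$ to $L_j$. This condition is unchanged when $z$ is replaced by another generator of $\langle z\rangle$. Since $H$ acts on $M$ by automorphisms and normalizes $\langle z\rangle$, it preserves the set of balanced tuples.

By (a), exactly $p$ isomorphisms $S_1\to S_j$ take $z_1$ to $z_j$. So balanced tuples exist, and each of the $k$ choices of $L_1$ extends to at most $p^{m-1}$ of them. The transitivity of $H$ now gives
\[
k^m\le kp^{m-1}.
\]
Since $k>p$, we conclude that $m=1$.
\end{proof}

\section{Proof of the nonsoluble-length theorem}\label{sec:length}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\R(G)=1$. Then $E=\Soc(G)$ is a direct product of nonabelian simple groups, and $C_G(E)=1$. Let $K$ be the intersection of the normalizers of these simple groups. The quotient $K/E$ embeds in the direct product of their outer automorphism groups, so it is a $2$-group by Theorem~\ref{thm:composition}.

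For a minimal normal subgroup $N$ of $G$, let $\Sigma_N$ be the permutation group induced by $G$ on the simple factors of $N$. By Proposition~\ref{prop:normalizes}, one of $A,B$ has trivial image in $\Sigma_N$. Hence $\Sigma_N$ is an image of the other, and is supersoluble. Since $G/K$ embeds in the direct product of the groups $\Sigma_N$, the quotient $G/E$ is soluble, and $\lambda(G)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
In the notation of the preceding proof, it remains to show that each $\Sigma_N$ is a $2$-group. Write $N=S_1\times\cdots\times S_r$, and take the labelling of $A,B$ and the subgroup $T=T_1\times\cdots\times T_r$ from Lemma~\ref{lem:roles}. Thus $\Sigma_N$ is an image of $B$, and $B$ is transitive on $\Syl_p(N)$ by Lemma~\ref{lem:transitive}. Each $T_i$ acts semiregularly on the projective line, so it has two orbits on $\Syl_p(S_i)$. Hence $T$ has $2^r$ orbits on $\Syl_p(N)$, and $B$ permutes these transitively.

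Let $O$ be the normal $2$-complement of $B$. Its orbits on this set of size $2^r$ have a common odd length, so $O$ fixes every $T$-orbit. An element of $B$ taking $S_i$ to $S_j$ sends two $T$-orbits that differ only in coordinate $i$ to two that differ only in coordinate $j$. Therefore $O$ normalizes every $S_i$, and $\Sigma_N$ is an image of the $2$-group $B/O$.
\end{proof}

\begin{proposition}\label{prop:sharpness}
For every $2$-group $Q$ there is a product $G$ of two supersoluble subgroups with $\R(G)=1$ and $G/\Soc(G)\cong Q$.
\end{proposition}

\begin{proof}
Let $G$ be the regular wreath product $\PSL_2(7)\wr Q$, with subgroups $A=(C_7{:}C_3)^{|Q|}$ and $B=D_8\wr Q$, where $D_8$ is a Sylow $2$-subgroup of $\PSL_2(7)$. Both are supersoluble, their orders are coprime, and $|A||B|=|G|$. Hence $G=AB$. The base group is the only minimal normal subgroup of $G$, and the quotient by it is $Q$.
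\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCP}
M. J. Alejandre, A. Ballester-Bolinches, J. Cossey and M. C. Pedraza-Aguilera,
\emph{On some permutable products of supersoluble groups},
Rev. Mat. Iberoamericana \textbf{20} (2004), 413--425.

\bibitem{AFG}
B. Amberg, S. Franciosi and F. de Giovanni,
\emph{Products of Groups}, Clarendon Press, Oxford, 1992.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{Friesen}
D. K. Friesen,
\emph{Products of normal supersolvable subgroups},
Proc. Amer. Math. Soc. \textbf{30} (1971), 46--48.

\bibitem{GGS}
N. Gill, M. Giudici and P. Spiga,
\emph{A generalization of Szep's conjecture for almost simple groups},
arXiv:2208.08763.

\bibitem{Huppert}
B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Kazarin}
L. S. Kazarin,
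\emph{Groups that can be represented as a product of two solvable subgroups} (Russian),
Comm. Algebra \textbf{14} (1986), 1001--1066.

\bibitem{KS}
E. I. Khukhro and P. Shumyatsky,
\emph{On the length of finite factorized groups},
Ann. Mat. Pura Appl. \textbf{194} (2015), 1775--1780; arXiv:1405.1899.

\bibitem{LX}
C. H. Li and B. Xia,
\emph{Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups},
Mem. Amer. Math. Soc. \textbf{279} (2022), no.~1375; arXiv:1408.0350.

\bibitem{LY}
J. B. Li and Y. Yang,
\emph{Products of supersoluble groups}, arXiv preprint, November 2026.

\bibitem{PS}
C. E. Praeger and C. Schneider,
\emph{Embedding permutation groups into wreath products in product action},
J. Aust. Math. Soc. \textbf{92} (2012), 127--136; arXiv:1108.3611.

\end{thebibliography}

\end{document}
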